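\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\E{\mathbf{E}}
\def\Z{\mathbf{Z}}
\def\NC{\mathcal{N}}
\def\ga{\gamma}
\def\ep{\epsilon}
\def\ka{\varkappa}
\def\si{\sigma}
\def\La{\Lambda}
\def\De{\Delta}
\DeclareMathOperator{\tr}{tr}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}

\begin{document}
\title{Continuously observed interacting fermions stay close to Slater determinants for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum trajectories of free lattice fermions with continuously observed occupation numbers
preserve Slater determinants. Interactions break this property, and they are predicted to create
a phase with volume-law entanglement. We determine how far an interaction can drive the
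conditional state from the Slater determinants when neither the time nor the volume is restricted.
If $\ga$ is the rate of observation and $v$ the $\ell^2$-size per site of a density-density
interaction, the expected number of excitations per site above the nearest Slater determinant
is $O(1/\ga t+v/\ga)$. This holds for every initial state, every hopping and every one-body
feedback. For projective measurements with feedback both terms are shown to have the optimal order.
It follows that the coefficient of any volume law is $O((v/\ga)\log (\ga/v))$ as $v/\ga\to 0$.
We also construct a filter on Slater determinants, driven by the observed record, whose error
grows at most linearly in time.
\end{abstract}

\section{Introduction}

Free fermions on a lattice, with all occupation numbers continuously observed, have served since
\cite{Cao} as a basic model of many-body quantum trajectories. The model is tractable because
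a Slater determinant remains a Slater determinant. Interactions destroy this structure.
According to the replica field theories of \cite{PPGM} and \cite{GFJL}, they also change the long-time
behaviour qualitatively, by creating a phase with volume-law entanglement. The departure of such
trajectories from Gaussian states was studied numerically in \cite{Lumia}, and Hartree-Fock
trajectories are used as a numerical tool in \cite{PPGM}. These works raise a problem of stability:
how far from the Slater determinants can a weak interaction drive the conditional state, if it
acts for an unlimited time in an unlimited volume? Without observation one expects thermalization
to produce a deviation of order one per site, however weak the interaction.

A standard measure of this deviation is
\[
M=\tr G(1-G),
\]
where $G$ is the one-body density matrix. It vanishes exactly on Slater determinants. Up to a factor
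of two it is the number of particles and holes above the nearest one. Up to normalization, it is the
number-conserving form of the fermionic antiflatness of \cite{SST}.

The rigorous results known to us are of three kinds. Fidkowski, Haah and Hastings \cite{FHH}
proved that, for Gaussian mixed states and without interaction, measurements decrease the density of
$M$ at a rate quadratic in this density. For non-Gaussian pure states it was shown recently in
\cite{Tar} and \cite{LB} that the antiflatness does not increase on average under Gaussian protocols,
see \cite{TST} for a general majorization law. These are statements of monotonicity, and they do not
involve interactions. Finally, there are mean-field limits for interacting particles observed
individually, see \cite{Kol}, \cite{BGH} and \cite{Guo}. For $N$ particles the error bound of \cite{Kol}
has the order $e^{Ct}/\sqrt N$. Let us also mention that, by \cite{GGCT}, the averaged state is a mixture
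of Gaussian states when the dephasing is strong enough compared with the interaction.
This does not describe the state conditioned on the observed densities.

In this paper we solve the stability problem. Let the occupation numbers $n_x$, $x\in \La$, be observed
at a rate $\ga>0$, let the interaction be $\frac12\sum V_{xy}n_xn_y$, and put
$v^2=|\La|^{-1}\sum_{x,y}V_{xy}^2$. We prove that $m(t)=\E M_t/|\La|$ satisfies the closed inequality
\begin{equation}
\label{eqintro}
\dot m\le -2\ga m^2+\frac{v^2}{4\ga},
\quad \text{so that} \quad
m(t)\le \frac{1}{4+2\ga t}+\frac{v}{\sqrt 8\,\ga}.
\end{equation}
Nothing is assumed about the initial state, the geometry or the hopping, and the hopping may depend
on the past observations. The estimate holds for diffusive and for projective measurements.
For the latter we construct feedback protocols that attain each of the two terms up to an absolute
constant. Thus the worst-case stationary deviation is linear in $v$, although it is produced
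at a rate at most quadratic in $v$. The combination $v^2/\ga^2$ that balances $m^2$ in
\eqref{eqintro} is also the bare strength of the mass term in the field theory of \cite{GFJL}.

A local version of \eqref{eqintro} shows that, in any dimension and at any rate of observation,
the coefficient of a volume law is $O((v/\ga)\log(\ga/v))$. For the Hubbard model $v=|U|$.
If each site interacts with $z$ others with strength $O(1/z)$, then $v=O(z^{-1/2})$. In this
case \eqref{eqintro} is a law of large numbers that is uniform in time and needs no smallness
of the mean field. We do not prove that a volume law occurs for any particular time-independent Hamiltonian.

Two facts lead to \eqref{eqintro}. First, in an arbitrary state the observation of one site decreases $M$
at a rate that controls both the local value of $G(1-G)$ and the failure of Wick's rule at this site.
Second, the interaction changes $M$ only through the same failure of Wick's rule. Hence it can be absorbed
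by completing a square.

Section \ref{secmodel} sets up the filtering equation. Section \ref{secmain} contains the main theorem for
diffusive measurements and its consequence for entropies. In Section \ref{sectrack} we give an explicit
filter on Slater determinants, driven by the record, with an error of at most $v^2t/4\ga$ per site.
Projective measurements are treated in Section \ref{secproj}, and optimality is proved in
Section \ref{secsharp}. The algebraic estimate behind the main theorem is placed in Appendix A.
In Appendix B we obtain a time-uniform bound, with a weaker exponent, for interactions that are not
of density-density form.

\section{Continuous observation of lattice fermions}
\label{secmodel}

Let $\La$ be a finite set, whose elements we call sites (a spin index, if present, is included in the site).
Let $e_x$ be the standard basis of $\ell^2(\La)$ and $E_x$ the projector on $e_x$. The scalar product
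$(.,.)$ is antilinear in its first argument. We write $\|.\|$, $\|.\|_2$ and $\|.\|_1$ for the operator,
Hilbert-Schmidt and trace norms, and $X\circ Y=(XY+YX)/2$.

On the fermionic Fock space over $\ell^2(\La)$, with vacuum $\Omega$, we have the creation and annihilation
operators $c^*(f)$, $c(f)$. We put $c_x=c(e_x)$, $n(f)=c^*(f)c(f)$ and $n_x=n(e_x)$. For a matrix $O$ let
$\hat O=\sum_{y,z}O_{yz}c_y^*c_z$. The map $O\mapsto \hat O$ preserves commutators, and $\hat E_x=n_x$.
A Slater determinant is a vector $c^*(f_1)\cdots c^*(f_N)\Omega$ with orthonormal orbitals $f_j$.
A one-body unitary is the operator induced on the Fock space by a unitary operator in $\ell^2(\La)$.

For a density matrix $\rho$ on the Fock space let $\av X=\tr \rho X$. The one-body matrix $G$ and
the covariance matrices $C_x$ are the Hermitian matrices defined by
\begin{equation}
\label{eqdefGC}
\tr (GO)=\av{\hat O}, \qquad \tr (C_xO)=\av{n_x\circ \hat O}-\av{n_x}\av{\hat O}.
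\end{equation}
Recall that $0\le G\le 1$. Let $P$ be the projector on the orbitals of a Slater determinant.
The mean number of particles outside these orbitals plus holes inside them is
\begin{equation}
\label{eqdefN}
\NC(G,P)=\tr G(1-P)+\tr (1-G)P=M+\|G-P\|_2^2,
\end{equation}
where $M=\tr G(1-G)$. Taking for $P$ the spectral projector of $G$ on $[1/2,1]$, and using
$\min(g,1-g)\le 2g(1-g)$, we get
\begin{equation}
\label{eqMN}
M\le \min_P \NC(G,P)\le 2M.
\end{equation}

We consider the Hamiltonians
\begin{equation}
\label{eqHam}
H_t=\hat h_t+W, \qquad W=\frac12\sum_{x,y}V_{xy}n_xn_y,
\end{equation}
where $V$ is a real symmetric matrix with zero diagonal. The hopping $h_t$ is any bounded
progressively measurable process with values in Hermitian matrices, so that feedback is allowed.
With the diagonal matrices $F_x=\sum_yV_{xy}E_y$, the symmetry of $V$ gives
\begin{equation}
\label{eqWcomm}
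[W,\hat O]=\sum_x n_x\circ \widehat{[F_x,O]}.
\end{equation}

Under homodyne detection with the coupling operators $\sqrt\ga\, n_x$, the conditional state $\rho_t$
obeys Belavkin's filtering equation, see \cite{Bel} and \cite{BG}. In terms of the expectations of a fixed
operator $X$ it reads
\begin{equation}
\label{eqfilter}
d\av X=\Big\langle i[H_t,X]-\frac\ga2\sum_x[n_x,[n_x,X]]\Big\rangle dt
+2\sqrt\ga\sum_x\big(\av{n_x\circ X}-\av{n_x}\av X\big)\,dB^x_t.
\end{equation}
The innovations $B^x$ are independent standard Brownian motions, and the observed record is
\begin{equation}
\label{eqrecord}
dY^x_t=2\sqrt\ga\,\av{n_x}\,dt+dB^x_t.
\end{equation}
Below $\rho_t$ is any solution with values in density matrices. All coefficients are bounded,
so that all stochastic integrals with respect to $B$ that we meet are martingales.

Taking $X=\hat O$ and using \eqref{eqWcomm} we find
\[
dG=\Big(-i\big[h_t+\sum_xG_{xx}F_x,\,G\big]-i\sum_x[F_x,C_x]-\frac\ga2\sum_x[E_x,[E_x,G]]\Big)dt
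\]
\begin{equation}
\label{eqG}
+2\sqrt\ga\sum_xC_x\,dB^x_t.
\end{equation}
This equation is not closed. In a gauge-invariant Gaussian state Wick's rule gives $C_x=K_x(G)$, where
\[
K_x(G)=E_x\circ G-GE_xG.
\]
Replacing $C_x$ by $K_x(G)$ in \eqref{eqG} one obtains the stochastic Hartree-Fock equation.
The error of this replacement is
\[
R_x=C_x-K_x(G).
\]

\section{The main estimate: diffusive measurement}
\label{secmain}

We state the result for an arbitrary nonempty set $A\subset\La$, as this is needed for entanglement.
For a matrix $O$ let $O^A=1_AO1_A$, where $1_A=\sum_{x\in A}E_x$. Let $\rho^A$ be the restriction of $\rho$
to the algebra generated by the $c_x$ with $x\in A$. Its one-body matrix is $G^A$, and its covariance
matrices are $C_x^A$, $x\in A$. We put
\[
M_A=\tr G^A(1-G^A), \qquad m_A(t)=\frac{\E M_A(t)}{|A|}, \qquad
v_A^2=\frac1{|A|}\sum_{y\in A}\sum_{x\in \La}V_{xy}^2.
\]
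Let $j_A$ be a constant such that, almost surely and for all $t$,
\[
\sum_{x\in A,\,y\notin A}|(h_t)_{xy}|\le j_A|A|.
\]
For $A=\La$ we take $j_A=0$ and omit the index $A$.

\begin{theorem}
\label{thmain}
For any initial state, any $A$ and almost all $t$,
\begin{equation}
\label{eqRic}
\dot m_A\le -2\ga m_A^2+\frac{v_A^2}{4\ga}+j_A.
\end{equation}
Consequently, for all $t\ge 0$,
\begin{equation}
\label{eqmain}
m_A(t)\le \frac1{4+2\ga t}+\frac{v_A}{\sqrt8\,\ga}+\sqrt{\frac{j_A}{2\ga}}.
\end{equation}
Moreover, for all $s\ge 0$ and $T>0$, the error in Wick's rule satisfies
\begin{equation}
\label{eqWick}
\frac1{T|\La|}\int_s^{s+T}\sum_x\E\|R_x(t)\|_2^2\,dt\le \frac{m(s)}{2\ga T}+\frac{v^2}{4\ga^2}.
\end{equation}
\end{theorem}

\begin{proof}
Let us write $D=G^A$. For $x\in\La$ we put
\[
\mu_x=(D-D^2)_{xx}, \quad r_x=C_x^A-K_x(D), \quad
\De_x=\|C_x^A\|_2^2-\frac14\|[E_x,D]\|_2^2.
\]
Then
\begin{equation}
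\label{eqDelta}
\De_x\ge \frac12\mu_x^2+\|r_x\|_2^2.
\end{equation}
For $x\in A$ this is Lemma \ref{lemtwo} of Appendix A, applied to $\rho^A$. For $x\notin A$ it is
an equality, since $E_xD=0$.

The matrices $E_x$ and $F_x$ commute with $1_A$. Hence \eqref{eqG} gives
\[
dD=\Big(-i[h_t,G]^A-i\sum_x[F_x^A,\,G_{xx}D+C_x^A]-\frac\ga2\sum_x[E_x,[E_x,D]]\Big)dt
\]
\[
+2\sqrt\ga\sum_xC_x^A\,dB_t^x.
\]
By Ito's rule,
\[
dM_A=\tr\big((1-2D)\,dD\big)-4\ga\sum_x\|C_x^A\|_2^2\,dt.
\]
Since $\tr (D[E_x,[E_x,D]])=\|[E_x,D]\|_2^2$, the drift of $M_A$ equals
\begin{equation}
\label{eqdrift}
-4\ga\sum_x\De_x+I+J,
\end{equation}
where the contributions of the interaction and of the hopping are
\[
I=-2\sum_x\tr\big(C_x^A\,i[F_x^A,D]\big), \qquad J=-i\tr\big((1-2D)[h_t,G]^A\big).
\]

Let us first estimate $I$. We have
\[
[D,K_x(D)]=\frac12[D^2,E_x]-D^2E_xD+DE_xD^2,
\]
and therefore
\[
\tr\big(K_x(D)[E_y,D]\big)=\tr\big(E_y[D,K_x(D)]\big)=D_{yx}(D^2)_{xy}-D_{xy}(D^2)_{yx}.
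\]
This expression is antisymmetric in $x,y$, so its sum against $V_{xy}$ vanishes. As
$[F_x^A,D]=[F_x,D]$, we may replace $C_x^A$ by $r_x$ in $I$. In an eigenbasis of $D$, taking the
commutator with $D$ multiplies each matrix element by a difference of two numbers from $[0,1]$.
Thus $\|[F_x^A,D]\|_2\le\|F_x^A\|_2$, and
\begin{equation}
\label{eqI}
|I|\le 2\sum_x\|r_x\|_2\|F_x^A\|_2, \qquad \sum_x\|F_x^A\|_2^2=v_A^2|A|.
\end{equation}

To estimate $J$, let $k=1_Ah_t(1-1_A)$ and $l=(1-1_A)G1_A$. Then
\[
[h_t,G]^A=[h_t^A,D]+kl-l^*k^*,
\]
and the first term does not contribute to $J$. Since $\|l\|\le \|G-\frac12\|\le\frac12$ and
$\|1-2D\|\le 1$, it follows that $|J|\le \|k\|_1\le j_A|A|$.

Consequently the drift \eqref{eqdrift} does not exceed
\begin{equation}
\label{eqdrift2}
-2\ga\sum_{x\in A}\mu_x^2+\sum_x\big(2\|r_x\|_2\|F_x^A\|_2-4\ga\|r_x\|_2^2\big)+j_A|A|.
\end{equation}
Each term of the second sum is at most $\|F_x^A\|_2^2/4\ga$. Since $\sum_{x\in A}\mu_x=M_A$,
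Jensen's inequality gives $\E\sum_{x\in A}\mu_x^2\ge |A|m_A^2$. Taking expectations we obtain \eqref{eqRic}.

Let $m_*\ge 0$ be defined by $m_*^2=v_A^2/8\ga^2+j_A/2\ga$, and let $y=m_A-m_*$. This function is Lipschitz.
Almost everywhere on the set $\{y>0\}$,
\[
\dot y\le -2\ga(m_A^2-m_*^2)\le -2\ga y^2.
\]
Hence, if $y(t)>0$, then $y>0$ on $[0,t]$ and $1/y(t)\ge 1/y(0)+2\ga t\ge 4+2\ga t$.
This proves \eqref{eqmain}.

Finally, let $A=\La$, so that $r_x=R_x$. The terms of the second sum in \eqref{eqdrift2} are also
bounded by $\|F_x\|_2^2/2\ga-2\ga\|R_x\|_2^2$. Taking expectations, integrating over $[s,s+T]$ and using
$m(s+T)\ge 0$ we get \eqref{eqWick}.
\end{proof}

Let $S$ denote the von Neumann entropy, and let $\eta(g)=-g\log g-(1-g)\log(1-g)$.

\begin{prop}
\label{propentr}
For all $A$ and $t$,
\[
\E\, S(\rho_t^A)\le |A|\,\eta(2m_A(t)).
\]
\end{prop}

\begin{proof}
Let $g_1,\dots,g_{|A|}$ be the eigenvalues of $G^A$ in $\ell^2(A)$. The entropy of $\rho^A$ is at most
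the Shannon entropy of the joint law of the occupation numbers of the corresponding eigenvectors.
By subadditivity the latter is at most $\sum_i\eta(g_i)$. Since $\min(g,1-g)\le 2g(1-g)\le 1/2$, we have
$\eta(g)\le\eta(2g(1-g))$. It remains to use the concavity of $\eta$.
\end{proof}

For $A=\La$ this bounds the entropy that a mixed initial state can retain.
To see what it says about entanglement, let $\La\subset\Z^d$, let the hopping be bounded and of finite
range, and let $\sum_xV_{xy}^2\le \bar v^2$ for all $y$, with $\bar v\le \ga/\sqrt2$.
For a cube $A$ of side $\ell$ we can take $j_A=O(1/\ell)$. Therefore
\begin{equation}
\label{eqvolume}
\limsup_{\ell,\,t\to\infty}\frac{\E\,S(\rho_t^A)}{|A|}\le \eta\Big(\frac{\bar v}{\sqrt2\,\ga}\Big),
\end{equation}
uniformly in $\La\supset A$ and in the initial state. The interaction need only be square summable,
so that a decay $|x-y|^{-\alpha}$ with $\alpha>d/2$ is allowed.

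\begin{remark}
\label{remkicks}
The quantity $M$ is invariant under one-body unitaries. Hence, for $A=\La$, Theorem \ref{thmain} remains
valid if the observer also applies such unitaries instantaneously, at a locally finite sequence of
stopping times.
\end{remark}

\section{A tracking result}
\label{sectrack}

By Theorem \ref{thmain} a nearby Slater determinant exists. We now show how to follow one using only
the record \eqref{eqrecord}. The error will be measured by the counting functional \eqref{eqdefN}.
Such functionals are due to Pickl \cite{Pickl}, see \cite{PP} for fermions. They were first combined
with Ito's product rule for quantum filters by Kolokoltsov \cite{Kol}.

The usual route leads to Gronwall's lemma and to an exponential factor. We avoid it by reading the
mean field off the record. The emulation of an interaction by measurement and feedback is a known device,
see \cite{WM} and \cite{KTM}. Here it is applied to the estimator, and the system itself is left unchanged.

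For an orthogonal projector $P$ in $\ell^2(\La)$ let $Q=1-2P$ and
\[
S_x=PE_x(1-P)+(1-P)E_xP, \quad T_x=i[F_x,P], \quad b_x=\sqrt\ga\,S_x-\frac{T_x}{2\sqrt\ga}.
\]
The last three matrices are Hermitian and anticommute with $Q$. Our filter is
\begin{equation}
\label{eqP}
dP=\Big(-i[h_t,P]-\ga\sum_xP_{xx}S_x+Q\sum_xb_x^2\Big)dt+\sum_xb_x\,dY^x_t.
\end{equation}
For $V=0$ it is the exact filter for Slater determinants.

\begin{theorem}
\label{thtrack}
Let $s\ge 0$, and let $P_s$ be a random orthogonal projector known at time $s$. Then \eqref{eqP} has a unique
solution for all $t\ge s$. It consists of orthogonal projectors of constant rank, and
\begin{equation}
\label{eqtrack}
\E\,\NC(G_t,P_t)\le \E\,\NC(G_s,P_s)+\frac{v^2|\La|}{4\ga}\,(t-s).
\end{equation}
\end{theorem}

\begin{proof}
The coefficients are polynomials in $P$, which gives uniqueness. For existence, put $P=UP_sU^*$ and consider
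the equation
\[
dU=\Big(\Xi+\frac12\sum_x\Xi_x^2\Big)U\,dt+\sum_x\Xi_xU\,dY_t^x, \qquad U_s=1,
\]
with the anti-Hermitian matrices $\Xi_x=[b_x,P]$ and $\Xi=-ih_t-\ga\sum_xP_{xx}[S_x,P]$.
Ito's rule gives $d(U^*U)=0$. Hence the solution is unitary and global, and $P$ is a projector of constant rank.
If $b$ anticommutes with $Q$, then $[b,P]=Qb$, $[Qb,P]=b$ and $[Qb,b]=2Qb^2$. Therefore
\[
dP=\Big([\Xi,P]+\frac12\sum_x[\Xi_x,[\Xi_x,P]]\Big)dt+\sum_x[\Xi_x,P]\,dY_t^x
\]
coincides with \eqref{eqP}.

Since $\tr P$ is constant and $\tr G$ is a martingale, it is sufficient to show that the drift $\Gamma$ of
$\tr (GP)$ is at least $-v^2|\La|/8\ga$. By \eqref{eqWcomm} and \eqref{eqfilter}, the drift of $\tr(P\,dG)$ is
\[
\tr\big(G\,i[h_t,P]\big)+\sum_x\av{n_x\circ\hat T_x}-\frac\ga2\sum_x\tr\big(G[E_x,[E_x,P]]\big).
\]
The drift of $Y$ and the Ito term $\tr(dG\,dP)$ together contribute
\[
2\sqrt\ga\sum_x\big(\av{n_x}\tr(Gb_x)+\tr(C_xb_x)\big)
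=2\ga\sum_x\av{n_x\circ\hat S_x}-\sum_x\av{n_x\circ\hat T_x}.
\]
Thus the two-body terms containing $V$ cancel exactly, as do the terms containing $h_t$. We are left with
\begin{equation}
\label{eqGamma}
\Gamma=\sum_x\tr G\Big(Qb_x^2-\ga P_{xx}S_x-\frac\ga2[E_x,[E_x,P]]\Big)
+2\ga\sum_x\av{n_x\circ\hat S_x}.
\end{equation}

We claim that
\begin{equation}
\label{eqplane}
\begin{aligned}
[E_x,[E_x,P]]&=(1-2P_{xx})S_x-2QS_x^2,\\
\av{n_x\circ\hat S_x}&\ge \tr G\big(\tfrac12S_x-QS_x^2\big).
\end{aligned}
\end{equation}
If $P_{xx}$ is $0$ or $1$, all terms vanish. Otherwise $e_x=\alpha f+\beta g$, where $\alpha,\beta>0$
and $f,g$ are unit vectors with $Pf=f$, $Pg=0$. The matrices $E_x$ and $S_x$ are supported on the plane with
the basis $f,g$, and there
\[
E_x=\begin{pmatrix}\alpha^2&\alpha\beta\\ \alpha\beta&\beta^2\end{pmatrix},\quad
S_x=\begin{pmatrix}0&\alpha\beta\\ \alpha\beta&0\end{pmatrix},\quad
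Q=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
\]
Multiplying these matrices gives the first line of \eqref{eqplane}. It also gives
$E_x\circ S_x=\frac12S_x+\alpha^2\beta^2$ on the plane. The operator $\hat S_x$ vanishes when the modes
$f,g$ are both empty or both occupied. Hence
\[
n_x\circ\hat S_x=\frac12\hat S_x+\alpha^2\beta^2(n(f)-n(g))^2
\ge\frac12\hat S_x+\alpha^2\beta^2(n(f)-n(g)),
\]
which is the second line.

Inserting \eqref{eqplane} in \eqref{eqGamma} and using $\sum_xS_x=0$ we get
\[
\Gamma\ge\sum_x\tr\big(GQ(b_x^2-\ga S_x^2)\big)
=\sum_x\tr GQ\Big(\frac{T_x^2}{4\ga}-S_x\circ T_x\Big).
\]
Since $T_x=iQ\sum_yV_{xy}S_y$, the symmetry of $V$ implies
\[
\sum_xS_x\circ T_x=\frac i2\,Q\sum_{x,y}V_{xy}[S_y,S_x]=0.
\]
Finally, $T_x^2$ is positive and commutes with $P$, so that
\[
\tr(GQT_x^2)\ge-\tr(PT_x^2)=-\frac12\|T_x\|_2^2\ge-\frac12\|F_x\|_2^2.
\]
Summing over $x$ gives $\Gamma\ge -v^2|\La|/8\ga$.
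\end{proof}

By \eqref{eqMN}, at any time $s$ one can choose $P_s$ so that the first term on the right of \eqref{eqtrack}
is at most $2m(s)|\La|$. Hence, once $\ga s\gg 1$, a weakly interacting system is shadowed by solutions of
\eqref{eqP} on every time interval that is short compared with $\ga/v^2$.

\begin{remark}
In the mean-field scaling $|V_{xy}|\le \lambda/|\La|$, start the system and the filter from the same Slater
determinant. Then the expected total number of excitations is at most $\lambda^2t/4\ga$, so that the law
of large numbers holds up to times $o(|\La|)$. A bound containing $e^{Ct}$ reaches only logarithmic times.
Unlike \cite{Kol}, we rely here on the interaction being a function of the observed quantities.
\end{remark}

\section{The main estimate: projective measurement}
\label{secproj}

In the second standard scheme of observation each site carries an independent Poisson clock of rate $\ga$.
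When the clock at $x$ rings, $n_x$ is measured. That is, $\rho$ is replaced by $\Pi\rho\Pi/\av\Pi$ with
probability $\av\Pi$, where $\Pi$ is $n_x$ or $1-n_x$. Between the measurements the state evolves under the
Hamiltonian \eqref{eqHam}.

\begin{theorem}
\label{thproj}
Theorem \ref{thmain}, Proposition \ref{propentr} and Remark \ref{remkicks} hold for projective
measurements, with the same constants.
\end{theorem}

\begin{proof}
We keep the notation from the proof of Theorem \ref{thmain}. Between the measurements $\dot M_A=I+J$.
A measurement does not change the mean of $\tr D$. Hence it is sufficient to show that a measurement of
$n_x$ increases $\tr D^2$ by at least $4\De_x$ on average. Then the drift of $M_A$ is bounded
by \eqref{eqdrift}, and the rest of the proof is unchanged.

Let $a=\av{n_x}$ and $\si=a(1-a)\le 1/4$. If $\si=0$, the state does not change and $C_x=0$, so that
$\De_x\le 0$ and there is nothing to prove. Let $\si>0$.

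If $x\notin A$, then $D$ is replaced by $D+C_x^A/a$ with probability $a$, and by $D-C_x^A/(1-a)$ otherwise.
The mean increase is $\|C_x^A\|_2^2/\si=\De_x/\si$.

If $x\in A$, let $D'$ and $C'$ be obtained from $D$ and $C_x^A$ by setting the row and the column $x$ to zero.
Let $b^2=\sum_{y\ne x}|D_{yx}|^2$, so that $\tr D^2=a^2+2b^2+\|D'\|_2^2$.
Now $D$ is replaced by $E_x+D'+C'/a$ with probability $a$, and by $D'-C'/(1-a)$ otherwise.
By \eqref{eqDeltaexp} of Appendix A, the mean increase is
\[
\si-2b^2+\|C'\|_2^2/\si=\De_x/\si.
\]
In both cases $\De_x/\si\ge4\De_x$, because $\De_x\ge0$.
\end{proof}

\section{An optimality result}
\label{secsharp}

\begin{theorem}
\label{thsharp}
There is an absolute constant $c>0$ such that the following holds for projective measurements,
with feedback by instantaneous one-body unitaries.

(i) For every $t\ge 0$ there are arbitrarily large systems with $V=0$, a pure initial state and a feedback
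for which $m(t)\ge c/(1+\ga t)$.

(ii) For every $0<v\le\ga/3$ there are arbitrarily large systems with this value of $v$, an initial Slater
determinant and a feedback for which
\[
\liminf_{t\to\infty}m(t)\ge c\,v/\ga.
\]
\end{theorem}

The idea is that $k$ sites can hide one non-Gaussian state for a time of order $k/\ga$, while $k$
interacting sites can produce one in a time of order $\ga/(kv^2)$. The two times agree when $k$ is of
order $\ga/v$.

We say that a vector has type $p\in[0,1]$ if it has the form
\begin{equation}
\label{eqtype}
\Psi=\big(\sqrt{1-p}\;c^*(f_1)c^*(f_2)+\sqrt p\;c^*(f_3)c^*(f_4)\big)\Phi,
\end{equation}
where the $f_j$ are orthonormal and $\Phi$ is a Slater determinant whose orbitals are orthogonal to them.
For such a vector $M=4p(1-p)$. Any two vectors with the same type and the same number of particles
are related, up to a phase, by a one-body unitary.

\begin{lemma}
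\label{lemBayes}
Let $e_x$ be orthogonal to three of the vectors $f_i$ in \eqref{eqtype}, and let $|(f_j,e_x)|^2=\ep$ for
the fourth. Suppose that $s=(\Phi,n_x\Phi)\in(0,1)$. Then a measurement of $n_x$ produces again a vector of
the form \eqref{eqtype}. The law of the outcome and the new type are given by Bayes' rule, in which the
outcome $1$ has likelihood $s+\ep$ for the summand containing $f_j$, and $s$ for the other summand.
\end{lemma}

\begin{proof}
Let $P$ be the projector on the orbitals of $\Phi$. As $(e_x,Pe_x)=s>0$, we can subtract a multiple of
$Pe_x$ from $f_j$ so as to make it orthogonal to $e_x$. This does not change $\Psi$. After that all four
creation operators in \eqref{eqtype} commute with $\Pi\in\{n_x,1-n_x\}$, so that $\Pi$ acts only on $\Phi$.

The vector $\Pi\Phi$ is a nonzero multiple of a Slater determinant, because creation and annihilation
operators take Slater determinants to multiples of Slater determinants. Its orbitals lie in the span
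of $e_x$ and the range of $P$. Hence they are orthogonal to the three unchanged vectors $f_i$, and so is
the modified $f_j$. Orthonormalizing the latter against the new orbitals restores the form \eqref{eqtype}.
(If it lies in their span, one summand vanishes and the new type is $0$ or $1$.) The two summands
remain orthogonal, and $\Pi$ multiplies their squared norms by the stated likelihoods.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thsharp}]
Independent copies of a system have the same $v$ and $m$, so that one system is enough in each case.
We take $h_t=0$.

{\it The store.} Let $k\ge3$ be odd. The store consists of four rings of $k$ sites, with no interaction.
A vector \eqref{eqtype} is in standard position if $f_j$ is the normalized constant function on the $j$th ring,
and the orbitals of $\Phi$ are $(k-1)/2$ nonconstant plane waves on each ring. Then Lemma \ref{lemBayes}
applies at every site, with the likelihoods $(1\pm1/k)/2$. After each measurement we restore the standard
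position by a one-body unitary.

Let $Z=2\sqrt{p(1-p)}$. By Bayes' rule, each measurement multiplies the mean of $Z$ by
$\sqrt{1-k^{-2}}\ge 1-k^{-2}$. The measurements occur at the total rate $4k\ga$, so that
\begin{equation}
\label{eqstore}
\E Z_t\ge e^{-4\ga t/k}\,\E Z_0.
\end{equation}
For the store $\E M=\E Z^2\ge(\E Z)^2$. Starting from $p=1/2$ and choosing an odd
$k\in[3+\ga t,5+\ga t]$ we get $m(t)\ge e^{-8}/4k$. This proves (i).

{\it The cells.} To prove (ii), let $\theta=\sqrt5\,v/\ga<1$, and choose an odd $k\in[3/\theta,5/\theta]$.
We add to the store $k$ cells, each with six sites and three particles. In each cell $V_{12}=V_{21}=\theta\ga$,
and there are no other interactions. Thus $|\La|=10k$ and $\sum V_{xy}^2=v^2|\La|$, as required.
Initially the store has type $0$ and is in standard position, and the cells have definite occupation numbers.
The state will always be a product of pure states of the store and of the cells.

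We divide time into cycles, each consisting of three stages of length $1/\ga$. A cell succeeds in a cycle if it
meets all the requirements below. A cell that fails one of them is left alone until the next cycle.

In the first stage we require that all six sites be measured. The Hamiltonian is diagonal in the occupation
numbers, so that the cell ends with known occupation numbers, whatever its previous state.

The second stage begins by rotating the cell to $\frac12(c_1^*+c_3^*)(c_2^*+c_4^*)c_5^*\Omega$.
We require that no site be measured. The cell then ends in the state
\[
\frac12\big(e^{-i\theta}c_1^*c_2^*+c_1^*c_4^*+c_3^*c_2^*+c_3^*c_4^*\big)c_5^*\Omega.
\]
The determinant of the $2\times2$ matrix of coefficients has modulus $\frac12\sin(\theta/2)$.
By the singular value decomposition this state has type $p_0=\sin^2(\theta/4)<1/2$.

Besides $f_1,\dots,f_4$, the cell now has one occupied orbital $g$ and one empty orbital.
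The third stage begins with a rotation after which the empty orbital is $e_1$ and
\[
e_3=\sqrt{1-s}\,f_3+\sqrt s\,g, \qquad s=p_0/(1-p_0).
\]
As site $1$ is empty, the interaction does not act. We require that site $3$, and no other site of the cell,
be measured, and that the outcome be $1$. By Lemma \ref{lemBayes} this outcome has probability
$p_0+(1-p_0)s=2p_0$, and it leaves the cell with type $1/2$. Repeated measurements of site $3$ change nothing.

Hence a cell succeeds with probability $2c_0p_0$, where $c_0=(1-e^{-1})^7e^{-11}$, independently of the
earlier cycles, of the other cells and of the store. If some cell has succeeded, then at the end of the cycle we
exchange its four vectors $f_j$ with those of the store. This one-body unitary preserves the product structure
and the particle numbers, and it leaves the store in standard position with $Z=1$.

{\it The balance.} Since $p_0\ge(\theta/2\pi)^2\ge 1/(5k^2)$, the probability of an exchange is
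\[
r=1-(1-2c_0p_0)^k\ge \frac{c_0}{5k}.
\]
Let $z_i$ be the mean of $Z$ at the end of the $i$th cycle. By \eqref{eqstore},
$z_{i+1}\ge r+(1-r)e^{-12/k}z_i$, and therefore
\[
\liminf_{i\to\infty} z_i\ge\frac r{r+12/k}\ge\frac{c_0}{c_0+60}.
\]
Throughout the next cycle $\E Z\ge e^{-4}z_i$. The matrix $G$ is block diagonal, so that $M\ge Z^2$.
Thus $\liminf_{t\to\infty}\E M_t$ is bounded below by an absolute constant. Dividing by
$|\La|=10k\le 50/\theta$ we obtain (ii).
\end{proof}

\section{Appendix A: a two-mode estimate}

\begin{lemma}
\label{lemtwo}
Let $\rho$ be any density matrix on a fermionic Fock space with finitely many sites, and let
$\mu_x=(G-G^2)_{xx}$. Then for every site $x$,
\[
\De_x:=\|C_x\|_2^2-\frac14\|[E_x,G]\|_2^2\ \ge\ \frac12\mu_x^2+\|R_x\|_2^2.
\]
\end{lemma}

\begin{proof}
Let us write $e=e_x$ and $Ge=ae+w$ with $w\perp e$. Put $b=\|w\|$ and $\si=a(1-a)$. Then
$\mu_x=\si-b^2$, $\|[E_x,G]\|_2^2=2b^2$ and
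\[
K_x(G)=\si E_x+\Big(\frac12-a\Big)\big(|e\rangle\langle w|+|w\rangle\langle e|\big)-|w\rangle\langle w|.
\]
We have $n_x^2=n_x$, and $n_x\circ(c_x^*c_y)=\frac12c_x^*c_y$ for $y\ne x$. By \eqref{eqdefGC} these identities give
$C_xe=\si e+(\frac12-a)w$ in every state. Hence $R_xe=0$, and the compression of $C_x$ to the orthogonal
complement of $e$ is $C'=R_x-|w\rangle\langle w|$. Since $(\frac12-a)^2=\frac14-\si$, we get
\begin{equation}
\label{eqDeltaexp}
\De_x=\si^2-2\si b^2+\|C'\|_2^2=\mu_x^2-2(w,R_xw)+\|R_x\|_2^2.
\end{equation}
It remains to prove that
\begin{equation}
\label{eqkey}
(w,R_xw)\le\mu_x^2/4.
\end{equation}

We may assume that $b>0$. Let $u=w/b$ and $d=(u,Gu)$. The compression of $G$ to the plane with the
basis $e,u$ is the matrix
\[
\begin{pmatrix}a&b\\ b&d\end{pmatrix}.
\]
Let $1\ge g_1\ge g_2\ge 0$ be its eigenvalues, and $f_1,f_2$ its orthonormal eigenvectors. The projector
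$n(e)n(u)$ on the states in which the plane is fully occupied does not depend on the choice of an
orthonormal basis of the plane. Hence
\[
\av{n(e)n(u)}=\av{n(f_1)n(f_2)}\le\av{n(f_2)}=g_2.
\]
It follows that
\[
(u,R_xu)=\av{n(e)n(u)}-ad+b^2\le g_2-g_1g_2=g_2(1-g_1).
\]

Let $\lambda=|(f_1,e)|^2$. Then $a=\lambda g_1+(1-\lambda)g_2$ and $a^2+b^2=\lambda g_1^2+(1-\lambda)g_2^2$,
so that
\[
b^2=\lambda(1-\lambda)(g_1-g_2)^2, \qquad \mu_x=\lambda g_1(1-g_1)+(1-\lambda)g_2(1-g_2).
\]
We have $g_1(1-g_2)\ge g_1-g_2\ge(g_1-g_2)^2$. By the inequality between the arithmetic and the geometric mean,
\[
\frac{\mu_x^2}4\ge\lambda(1-\lambda)\,g_1(1-g_2)\,g_2(1-g_1)\ge b^2g_2(1-g_1)\ge(w,R_xw),
\]
which is \eqref{eqkey}.
\end{proof}

\begin{remark}
For gauge-invariant Gaussian states $R_x=0$ and $\De_x=\mu_x^2$, which is the mechanism of purification
found in \cite{FHH}. A reduction to two modes also appears in the proof of monotonicity in \cite{Tar}.
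Our argument needs both terms of the lower bound. The first gives a rate for non-Gaussian states,
and the second absorbs the interaction.
\end{remark}

\section{Appendix B: interactions of general form}

Let now $H_t=\hat h_t+W$, where $W$ is any self-adjoint operator commuting with the number of particles,
and let $\ka=\max_y\|[W,c_y^*]\|$. If $W=\sum_XW_X$, where each $W_X$ is an even polynomial in the $c_x,c_x^*$ with
$x\in X$, then $\ka\le2\max_y\sum_{X\ni y}\|W_X\|$.

\begin{prop}
For both schemes of observation and any initial state,
\[
m(t)\le\frac1{4+2\ga t}+\Big(\frac{4\ka}\ga\Big)^{2/3}.
\]
\end{prop}

\begin{proof}
As before, the measurements contribute at most $-2\ga\sum_y\mu_y^2$ to the drift of $M$, and the
hopping contributes nothing. With $X_y=[W,c_y^*]$, the contribution of $W$ is
\[
-2i\av{[W,\hat G]}=4\,\mathrm{Im}\sum_y\av{X_y\,c(Ge_y)}.
\]
Let us write
\[
X_y\,c(Ge_y)=X_y\,c((G-G^2)e_y)-c(G^2e_y)X_y+\{X_y,c(G^2e_y)\}.
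\]
By the Cauchy-Schwarz inequality, $|\av{X_yc(f)}|^2\le\ka^2(f,Gf)$ and
$|\av{c(f)X_y}|^2\le\ka^2(f,(1-G)f)$. Hence the expectation of each of the first two terms is at most
$\ka\sqrt{\mu_y}$ in modulus.

The expectations of the third terms add up to $\tr(G^2L)$, where $L_{zy}=\av{\{c_z,[W,c_y^*]\}}$.
Expanding the identity $[W,\{c_y,c_z^*\}]=0$ shows that $L$ is Hermitian. Thus $\tr(G^2L)$ is real
and does not contribute. By Jensen's inequality,
\[
\dot m\le-2\ga m^2+8\ka\sqrt m=-2\ga\big(m^2-m_*^{3/2}m^{1/2}\big), \qquad m_*=(4\ka/\ga)^{2/3}.
\]
For $m>m_*$ the last bracket is at least $m^2-m_*m\ge(m-m_*)^2$. We conclude as in the proof of
Theorem \ref{thmain}.
\end{proof}

We do not know whether the exponent $2/3$ is optimal.

\end{document}
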